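\documentclass[12pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\para}{\par\bigskip\refstepcounter{subsection}%
\noindent\textbf{\thesubsection}\quad}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cusps}{\mathrm{cusps}}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Cot}{Cot}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divi}{div}

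\begin{document}

\title{Comparison of integral structures on spaces of cusp forms of
weight two, at primes whose square divides the level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $N\geq1$ be an integer and $g$ the genus of $X_0(N)$. The space
$S_2(\Gamma_0(N),\QQ)$ of cusp forms of weight two contains two natural
lattices. The first, $S_2(\ZZ)$, consists of the forms whose
$q$-expansion at $\infty$ has integer coefficients. The second,
$\Cot_0(J)$, is the cotangent space at the origin of the N\'eron model $J$
of the jacobian of $X_0(N)$, and is contained in the first. We put
$$
Q=Q(N)=S_2(\ZZ)/\Cot_0(J).
$$
For a prime $p$, let $Q_p$ be the $p$-part of this finite group, and write
$N=p^nM$ with $p\nmid M$.

The group $Q_p$ is trivial if $n=0$. The case $n=1$ is due to Edixhoven
\cite[Props.~2.7, 2.9, 2.10]{E3}. For odd $p$ he shows that $Q_p$ is
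isomorphic to $\FF_p\otimes S_2(\Gamma_0(M),\ZZ)$. For $p=2$ he shows that
it is killed by $4$ and, under a condition on $M$, that its second layer
is a space of mod~$2$ forms of weight one. He leaves the case $n\geq2$
aside.

The aim of this article is to treat all $n$ and all $p$. Our main result,
Theorem~\ref{main}, says that for every prime $p$, every $n\geq2$ and
every integer $i\geq0$,
$$
\log_p\#Q_p[p^i]=\frac{j(n-j)}{2n}\,g+O(g/p),\qquad j=\min(i,n/2),
$$
with an absolute implied constant. This determines all the elementary
divisors of $Q_p$ asymptotically. Up to $O(g/p)$, the factor $\ZZ/p^i\ZZ$
occurs $g/n$ times for each $1\leq i\leq n/2-1$. If $n=2m$, it occurs
$g/(2n)$ times for $i=m$. If $n=2m+1$, it occurs $7g/(8n)$ times for $i=m$
and $g/(8n)$ times for $i=m+1$. There are only $O(g/p)$ larger factors.
Summing over $p$ we get, for all $N\geq3$,
$$
\log\,[S_2(\ZZ):\Cot_0(J)]=\frac g8\log N^\sharp+O(g\log\log N),
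$$
where $N^\sharp$ is the product of the prime powers $p^n$ with $n\geq2$
that exactly divide $N$.

For $p\geq5$ we also prove exact statements (Theorem~\ref{top} and
Proposition~\ref{ntwo}). The group $Q_p$ is killed by $p^n$, and
$p^{n-1}Q_p$ is isomorphic to $\FF_p\otimes S_2(\Gamma_0(M),\ZZ)$; for
$n=1$ this is Edixhoven's result. On forms annihilated by $U_p$, the
exponent $n$ can be replaced by $\lceil n/2\rceil+1$, and all higher
layers of $Q_p$ come from level $N/p$. For $n=2$ we determine the group
$Q_p$ completely, and find that the error term $O(g/p)$ cannot be
improved. For $n\geq3$ we do not obtain the exact values of all the
multiplicities.

Apart from computations for $n=2$ in \cite[\S4.6]{E1}, the earlier work
that we know of for $n\geq2$ bounds denominators, and does not give the
order or the structure of the quotient. Deligne and Rapoport
\cite[VII, 3.20]{DR} compare the valuations of a form on $\Gamma_0(p)$ at
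the cusps $\infty$ and $0$, and Zywina \cite[\S3]{Z} extends this to all
levels. Conrad \cite{Co} bounds the exponent by intersection theory (see
the introduction of \cite{CNS} for a correction). Kling \cite{Kl} uses
that method, together with Klein forms, to find the exact exponent in the
analogous problem for modular forms of full level. \v Cesnavi\v cius,
Neururer and Saha \cite{CNS} prove that every normalised newform is a
section of the dualising sheaf of $X_0(N)$. Our theorem shows that general
elements of $S_2(\ZZ)$ behave quite differently.

Section~\ref{sec2} sets up intersection theory on $X_0(N)$, following
\cite[\S2.6]{E3} and \cite{Co}. This gives a bound for the exponent, and
Riemann--Roch gives lower bounds for the lengths, but the two do not meet.
In Section~\ref{sec3} we split $q$-expansions into arithmetic progressions
modulo $p^c$. This expresses a form as a trace from a wildly ramified
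cover, and so gains a factor of about $p^c$. In Section~\ref{sec4} the
same device, applied to modular functions, shows that the Riemann--Roch
bound is sharp for $i\leq n/2$. When $n$ is odd there remains one layer,
on which Riemann--Roch predicts $0$ instead of $g/(8n)$.
Section~\ref{sec4a} computes it by means of a symmetry among the twists of
a form. Section~\ref{sec5} collects the results.

\section{Vertical divisors on $X_0(N)$}\label{sec2}
\para\label{setup}
Let $N=p^nM$ with $p\nmid M$ and $n\geq1$. We put
$$
\mu=\tfrac1{12}[\mathrm{SL}_2(\ZZ):\Gamma_0(M)],\qquad
\gamma=\mu p^{n-1}(p+1),\qquad \eps=\frac1{p-1},\qquad \nu=n+2\eps .
$$
All implied constants are absolute. We write $x\approx y$ for
$x=y+O(\gamma/p)$, and $x\lesssim y$ for $x\leq y+O(\gamma/p)$, and we put
$x_+=\max(x,0)$. Let $W$ be the ring of Witt vectors of $\overline\FF_p$.
Lengths of $W$-modules are written $\len$, and $h^i=\len\mathrm H^i$,
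$\chi=h^0-h^1$. Valuations are normalised by $v(p)=1$.

Let $X$ be the compactified coarse moduli scheme $X_0(N)_W$. We recall its
geometry from \cite[Chs.~10, 13]{KM} and \cite[\S1]{E2}. It is normal, and
its special fibre is
$$
F=\sum_{b=0}^n m_bC_b,\qquad m_b=\varphi(p^{\min(b,n-b)}),
$$
with each $C_b$ isomorphic to $X_0(M)_{\overline\FF_p}$. At the generic
point of $C_b$, the cyclic subgroup $G$ of order $p^n$ has \'etale
quotient of order $p^b$. A cusp whose denominator has valuation $n-b$
reduces to $C_b$. In particular $\infty$ reduces to $C_0$ and $0$ to
$C_n$, and these two sections lie in the smooth locus. We call
$C_1,\dots,C_{n-1}$ the middle components. The coordinates $t_b(D)$ of a
vertical $\QQ$-divisor are defined by $D=\sum_b t_b(D)m_bC_b$.

Adding a full level $3$ structure (level $4$ if $p=3$) gives a Galois
cover $X'\to X$ of degree dividing $48$, \'etale at the generic points of
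$F$, with $X'$ regular. Hence $48P$ is Cartier for each Weil divisor $P$
on $X$, and intersection numbers $P\cdot C_b\in\QQ$ are defined. Let
$\Omega=\cO(K_X)$ be the dualising sheaf, and put
$\cK=K_X+\cusps+\frac12E_2+\frac23E_3$, where $E_2$ and $E_3$ are the
closures of the elliptic points of orders $2$ and $3$. The pullback of
$\cK$ is $K_{X'}+\cusps$.

On $X'$ the components meet only at the supersingular points, whose number
is $\mu(p-1)$ times the degree of the cover. In suitable coordinates at
such a point, the $b$th component is given by $y=x^{p^{n-2b}}$ if
$2b\leq n$, and by $x=y^{p^{2b-n}}$ otherwise \cite[13.4.7]{KM}. The
cuspidal divisor meets the reduced components transversally. These facts,
adjunction and the Kodaira--Spencer isomorphism give:
\begin{equation}\label{int}
m_bm_{b'}\,C_b\cdot C_{b'}=\mu(p-1)\varphi(p^b)\varphi(p^{n-b'})\quad(b<b'),
\qquad (\cK+C_b)\cdot C_b=2\mu .
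\end{equation}
As $F\cdot C_b=0$, a divisor $D$ with coordinates $t_j$ satisfies:
\begin{equation}\label{deg}
\frac{m_b\,D\cdot C_b}{\mu(p-1)}=
\varphi(p^{n-b})\sum_{j<b}\varphi(p^j)(t_j-t_b)
+\varphi(p^b)\sum_{j>b}\varphi(p^{n-j})(t_j-t_b).
\end{equation}
In particular $C_0^2=C_n^2=-\mu\varphi(p^n)$, and
$C_b^2=-2\mu p^{|n-2b|}$ for $0<b<n$.

\para
Define two vertical divisors by their coordinates $(t_0,\dots,t_n)$:
$$
Z=(0,\eps,\dots,\eps,0),\qquad
H=\nu^{-1}(0,\,1+\eps,\,2+\eps,\dots,\,n-1+\eps,\,n+2\eps).
$$
The first is integral: $Z=\sum_{0<b<n}z_bC_b$ with
$z_b=p^{\min(b,n-b)-1}$. Summing the series in (\ref{deg}) gives:
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & C_0 & C_b\ (0<b<n) & C_n\\ \hline
\cK+2Z & \gamma & 0 & \gamma\\
H & \gamma/\nu & 0 & -\gamma/\nu
\end{array}
\end{equation}
The divisor $Z$ is negligible, in the sense that
\begin{equation}\label{small}
Z\cdot\cK=-2Z^2=\sum_b z_b(2\mu-C_b^2)\approx0,\qquad
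\sum_b z_b\approx0,\qquad Z\cdot C_n=\mu(p^{n-1}-1)\approx0 .
\end{equation}
Put $\Phi(D)=\frac12D\cdot(D+\cK)$. By (\ref{table}) we have
$\Phi(yH)=\gamma y(\nu-y)/(2\nu)$. Let $R=\sum_{0<b<n}r_bC_b$ with
$0\leq r_b<1$. Then $R\cdot\cK=-2R\cdot Z$ and $-R^2$ both lie between $0$
and $Z\cdot\cK$, and $H$ is orthogonal to $R$ and $Z$. Hence:
\begin{equation}\label{Phi}
\Phi(yH-R)\approx\Phi(yH+2Z-R)\approx\frac{y(n-y)}{2n}\,\gamma
\qquad(0\leq y\leq n).
\end{equation}

For a Weil divisor $P$ and a vertical divisor $A\geq0$, duality on the
Cohen--Macaulay surface $X$ gives:
\begin{equation}\label{dual}
h^1\bigl(\cO(P)/\cO(P-A)\bigr)=h^0\bigl(\cO(K_X-P+A)/\cO(K_X-P)\bigr).
\end{equation}
The next lemma collects standard arguments on normal surfaces; compare
\cite{La} and \cite{Sa}.

\begin{lem}\label{neg}
Let $I$ be a proper subset of $\{0,\dots,n\}$, let $P$ be a Weil divisor
on $X$, and let $A=\sum_{b\in I}a_bC_b$ with integers $a_b\geq0$.
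\begin{enumerate}
\item[(a)] Let $E$ be a $\QQ$-divisor whose negative part is supported on
the $C_b$ with $b\in I$, and suppose that $E\cdot C_b\leq0$ for $b\in I$.
Then $E\geq0$. If $b\in I$ and the support of $E$ meets $C_b$, then it
contains $C_b$.
\item[(b)] The sheaf $\cO(P)/\cO(P-C_b)$ is a line bundle on $C_b$, of
degree between $P\cdot C_b-2\mu-2$ and $P\cdot C_b$. Moreover
$0\leq(\cK-K_X)\cdot C_b\leq2\mu+2$.
\item[(c)] If $P=\lfloor B\rfloor$ for a $\QQ$-divisor $B$ with
$B\cdot C_b\leq0$ for all $b\in I$, then $h^0(\cO(P+A)/\cO(P))=0$.
\item[(d)] In general,
$h^0(\cO(P+A)/\cO(P))\leq\sum_b a_b\bigl(1+(P\cdot C_b)_+\bigr)$.
\end{enumerate}
\end{lem}
\begin{proof}
The intersection form is negative definite on the span of the $C_b$ with
$b\in I$.

(a) Write $E=E_+-E_-$. Then $0\geq E\cdot E_-\geq-E_-^2$, so $E_-=0$. If
$E$ met $C_b$ without containing it, $E\cdot C_b$ would be positive.

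(b) The sheaf $\cF$ in question is torsion free of rank one on the smooth
curve $C_b$. Its $48$th power has a non-zero map to $\cO(48P)|_{C_b}$, so
$\deg\cF\leq P\cdot C_b$. The same applies to its Serre dual
$\cO(K_X-P+C_b)/\cO(K_X-P)$. The two degrees have sum at least $-2$, and
the two upper bounds have sum $(K_X+C_b)\cdot C_b$, which is at most
$2\mu$ by (\ref{int}). Both assertions follow.

(c) Suppose $A\neq0$ and put $E=P+A-B$. Then $E_+$ has the same support as
$A$, and $E\cdot E_+\leq E_+^2<0$. So some $C_b\leq A$ has
$(P+A)\cdot C_b\leq E\cdot C_b<0$. By (b), replacing $A$ by $A-C_b$ does
not change $h^0$, and we conclude by induction.

(d) As $W$ is complete, there is an effective horizontal divisor $T$ in
the regular locus of $X$ with $T\cdot C_b=\lceil(P\cdot C_b)_+\rceil$ for
all $b$. Twisting by $-T$ lowers $h^0$ by at most $A\cdot T$, and (c)
applies to $P-T$.
\end{proof}

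\para\label{RR}
Let $D$ be an integral vertical divisor. By Lemma~\ref{neg}(b):
\begin{equation}\label{step}
h^0\bigl(\Omega(D)/\Omega(D-C_b)\bigr)\leq1+\bigl((\cK+D)\cdot C_b\bigr)_+ .
\end{equation}
The Euler characteristic of the same sheaf is $(\cK+D)\cdot C_b+O(\mu)$,
whereas $\Phi(D)-\Phi(D-C_b)=(\cK+D)\cdot C_b-\mu$. If $D'\leq D$ both
have coordinates $O(n)$, then $D-D'$ is a sum of
$O(np^{\lfloor n/2\rfloor})=O(p^{n-1})$ components. Therefore:
\begin{equation}\label{chi}
\chi\bigl(\Omega(D)/\Omega(D')\bigr)\approx\Phi(D)-\Phi(D').
\end{equation}
Similarly $2g-2=K_X\cdot F=2\gamma+O(\mu p^{\lfloor n/2\rfloor})$, so that
$ng\approx n\gamma$.

\para\label{lattices}
Put $S=W\otimes S_2(\ZZ)$ and $L=\mathrm H^0(X,\Omega)$. Then
$W\otimes\Cot_0(J)\subset L$, with equality if $X$ has rational
singularities, which is the case for $p\geq5$ \cite[\S6]{CNS}. For any $p$
we have $48L\subset W\otimes\Cot_0(J)$. Indeed, the corresponding equality
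holds on the regular surface $X'$, and the trace from $X'$ to $X$ is
induced by a morphism of N\'eron models. So we study $S/L$.

We will use Raynaud's theorem \cite[7.2.1]{Ra} in the following form. A
normal proper flat curve over $W$, with geometrically connected generic
fibre and a component of multiplicity one, is cohomologically flat. By
duality, $\mathrm H^1$ of its dualising sheaf is torsion free. Hence, for
vertical $D\geq0$:
\begin{equation}\label{lift}
\mathrm H^0(X,\Omega(D))/L=\mathrm H^0(X,\Omega(D)/\Omega).
\end{equation}

A non-zero modular form $f$ of weight $2r$ on $\Gamma_0(N)$ over $W[1/p]$
is a rational section of $r\cK$. Its divisor $\divi f$ has effective
horizontal part, and we write its vertical part as $-\sum_b t_b(f)m_bC_b$.
We put $t_b(0)=-\infty$. The $q$-expansion of $f$ is integral if and only
if $t_0(f)\leq0$; see \cite[\S2.4]{E3}. In that case Lemma~\ref{neg}(a),
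with $I=\{1,\dots,n\}$, and (\ref{table}) give:
\begin{equation}\label{apriori}
\divi f+r(\nu H+2Z)\geq0 .
\end{equation}
For $f\in S$ the divisor of $f$ contains all cusps, so the inequality is
strict along $C_1,\dots,C_n$. Thus $t_n(f)<n+2\eps$, and $t_b(f)<b+3\eps$
for $0<b<n$. As $t_n(f)\in\ZZ$ and $t_{n-1}(f)\in\eps\ZZ$, we obtain the
following explicit form of the bound outlined in \cite[\S2.6]{E3}; compare
\cite{Co} and \cite{Z}.

\begin{prop}\label{exponent}
The module $S/L$ is killed by $p^n$ if $p>2$, and by $2^{n+1}$ if $p=2$.
\end{prop}

\para\label{Lambda}
For integers $i\geq0$ we put $\Lambda_i=\{f\in S\mid t_n(f)\leq i\}$. For
$f\in\Lambda_i$, Lemma~\ref{neg}(a) on the middle components gives:
\begin{equation}\label{middle}
t_b(f)<i(b+\eps)/\nu+2\eps\qquad(0<b<n).
\end{equation}
Hence $\Lambda_i=\mathrm H^0(X,\Omega(D_i))$ with
$D_i=\lfloor iH\rfloor+2Z$. The submodule of $S/L$ killed by $p^i$ is
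$(S\cap p^{-i}L)/L$. Multiplication by $p^i$ embeds
$\Lambda_i/(S\cap p^{-i}L)$ in $\mathrm H^0(\Omega(2Z)/\Omega)$, so
Lemma~\ref{neg}(d) and (\ref{small}) give:
\begin{equation}\label{torsion}
\len\,(S/L)[p^i]\approx\len\Lambda_i/L .
\end{equation}
If $p\geq5$ and $i\geq n/2$, the right hand side of (\ref{middle}) is at
most $i$, so $\Lambda_i=S\cap p^{-i}L$.

Objects of level $N/p$ get a superscript $-$. Let $U$ and $V$ be the usual
operators on $q$-expansions, $U\sum a_rq^r=\sum a_{pr}q^r$ and
$V\sum a_rq^r=\sum a_rq^{pr}$. The finite morphism $\beta\colon X\to X^-$
induced by $z\mapsto pz$ maps $C_b$ onto $C_b^-$ for $b<n$, and $C_n$ onto
$C_{n-1}^-$. It identifies the completions along the cusps $0$. On
functions $\beta^*=V$, and on differentials $\beta^*=pV$. Hence:
\begin{equation}\label{V}
t_n(Vf)=t_{n-1}(f)+1\qquad(f\in S^-).
\end{equation}
If $n\geq2$, the trace $\beta_*$ is $pU$ on functions and $U$ on
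differentials, and
$$
S=S^0\oplus VS^-,\qquad\text{where } S^0=\{f\in S\mid Uf=0\}.
$$

\section{Arithmetic progressions in $q$-expansions}\label{sec3}
\para\label{cover}
Let $c$ be an integer with $1\leq c\leq n/2$. Let $\tX$ be the
normalisation of $X$ in the modular curve of level
$\Gamma_0(N)\cap\Gamma_1(p^c)$ that classifies embeddings
$\iota\colon\mu_{p^c}\to G$. Its cusp $\infty$ is rational, with
parameter $q$. Let $\zeta$ be a root of unity of order $p^c$, and $Y$ the
normalisation of $\tX_{W[\zeta]}$.

Let $\tau$ be the translation $z\mapsto z+p^{-c}$. Suppose that
$\alpha\in\Gamma_0(N)$ has lower right entry $d$. Since $p^{2c}$ divides
$N$, the matrix $\tau^j\alpha\tau^{-jd^2}$ lies in $\Gamma_0(N)$, and its
lower right entry is $d$ modulo $p^c$. So $\tau$ acts on the generic fibre
of $Y$. It commutes with the finite morphism $Y\to X_0(N/p^c)$ given by
$z\mapsto p^cz$. Hence it acts on $Y$, and permutes the components above
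$C_0$.

For $f=\sum a_rq^r$ a modular form or function on $\Gamma_0(N)$, and
$a\in\ZZ/p^c\ZZ$, put
$$
f_a=\sum_{r\equiv a\bmod p^c}a_rq^r
=p^{-c}\sum_{j\bmod p^c}\zeta^{-aj}\,\tau^{j*}f .
$$
The $f_a$ are defined on $\tX$, and the diamond operator
$\langle d\rangle$ sends $f_a$ to $f_{a/d^2}$. Let $\Tr$ be the sum of the
$\langle d\rangle$ over $(\ZZ/p^c\ZZ)^*$, and $\kappa$ the number of
square roots of $1$ in this group; $\kappa$ divides $4$. With $a$ running
through representatives for the units modulo squares, we have:
\begin{equation}\label{split}
\kappa\,(f-VUf)=\sum_a\Tr f_a .
\end{equation}
We write $v_b$ for the valuation along $C_b$.

\begin{lem}\label{trace}
Let $x\in\eps\ZZ$, and let $u$ be a rational function on $\tX$.
If $u$ has valuation at least $x$ along all components above $C_n$, then
$v_n(\Tr u)\geq\lfloor x+c-\eps\rfloor$.
If $u$ has valuation at least $x$ along all components above $C_{n-1}$,
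then $v_{n-1}(\Tr u)\geq x+c-1$.
\end{lem}
\begin{proof}
Let $b$ be $n$ or $n-1$, and let $R$ be the strict henselisation of $X$
(or of $X'$) at the generic point of $C_b$. The Galois group of the
fraction field of $R$ acts on $G$ by a character. This character is
trivial modulo $p^b$, and $b\geq c$. So the torsor of embeddings $\iota$
is given by the algebra $R\otimes_\ZZ\QQ(\zeta)$, and $\Tr$ is its trace.

If $b=n$, then $p$ is a uniformiser of $R$. The algebra is then an
Eisenstein extension whose different has valuation $c-\eps$. If $b=n-1$,
then $R$ has ramification index $p-1$, so it contains $\zeta_p$, and
$\zeta_p-1$ is a uniformiser. The algebra is then a product of $p-1$
Eisenstein extensions, each with different $(p^{c-1})$. The two estimates
follow.
\end{proof}

\begin{prop}\label{sqrt}
Let $n\geq2$ and $m'=\lceil n/2\rceil$. Then $S^0\subset\Lambda_{m'+5}$.
If $p\geq5$, then every $f\in S^0$ satisfies $t_n(f)\leq m'+1$ and
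$t_{n-1}(f)\leq m'+3\eps$.
\end{prop}
\begin{proof}
Take $c=n-m'$. The $r$th elementary symmetric function of the $f_a$ is a
form of weight $2r$ on $\Gamma_0(N)$ with integral $q$-expansion, so it
satisfies (\ref{apriori}). Let $\omega$ generate $\Omega$ at the generic
point of $C_b$. It follows that $f_a/\omega$ has valuation at least
$-(n+2\eps)$ above $C_b$ if $b=n$, and at least $-(n-1+3\eps)$ if
$b=n-1$. By (\ref{split}) and Lemma~\ref{trace},
$$
t_n(f)\leq m'+\lceil3\eps\rceil+v(\kappa),\qquad
t_{n-1}(f)\leq m'+3\eps+v(\kappa).
$$
For $p\geq5$ we have $\lceil3\eps\rceil=1$ and $v(\kappa)=0$.
\end{proof}

\begin{cor}\label{tail}
For all $n\geq1$ we have $\len S/\Lambda_{\lceil n/2\rceil}\approx0$.
\end{cor}
\begin{proof}
For $n=1$ use Proposition~\ref{exponent}. Let $n\geq2$ and
$m'=\lceil n/2\rceil$. We claim that
$\len S^0/(S^0\cap\Lambda_{m'})\approx0$. For $p\leq3$ this length is at
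most $5g$. For $p\geq5$, let $D$ have coordinates
$(m'+2,\dots,m'+2,m'+3\eps,m'+1)$. By Proposition~\ref{sqrt} and
(\ref{middle}), our quotient embeds in
$\mathrm H^0(\Omega(D)/\Omega(D-C_n))$. By (\ref{deg}),
$$
(\cK+D)\cdot C_n=2\mu+\mu(p-1)\bigl(3\eps\varphi(p^{n-1})+2p^{n-2}\bigr)
\approx0,
$$
so the claim follows from (\ref{step}). Now $S=S^0\oplus VS^-$ and
(\ref{V}) give
$$
\len S/\Lambda_{m'}\lesssim\len S^-/\Lambda^-_{m'-1}
\leq g^-+\len S^-/\Lambda^-_{\lceil(n-1)/2\rceil}.
$$
Here $g^-\approx0$. We conclude by induction on $n$: the errors
$O(\mu p^{n-1})$ form a geometric series.
\end{proof}

\section{Computation of the lengths: first method}\label{sec4}
\para
Let $0\leq i\leq n/2$. Combining (\ref{lift}), (\ref{chi}), (\ref{dual})
and (\ref{Phi}) gives:
\begin{equation}\label{reduce}
\len\Lambda_i/L\approx\frac{i(n-i)}{2n}\,\gamma+h^0\bigl(\cO/\cO(-D_i)\bigr).
\end{equation}
We will show that the last term is negligible, by lifting functions on
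$D_i$ to modular functions.

Let $\cR$ be the ring of regular functions on the complement in $X$ of the
sections $0$ and $\infty$. Each $h\in\cR$ has an expansion in $W((q))$ at
the cusp $0$, and $v_n(h)$ is the least valuation of its coefficients. Let
$\cR_i$ consist of the $h\in\cR$ for which the polar part of this
expansion is divisible by $p^i$, and put
$$
\cE(n,i)=\cR_i/\{h\in\cR\mid v_n(h)\geq i\}.
$$
Write $\mathfrak c=(0)+(\infty)$. Lemma~\ref{neg}(a), applied on the
middle components to $\divi h+r\mathfrak c-jH$ with $r$ large, gives:
\begin{equation}\label{fun}
h\in\cR,\quad v_n(h)\geq j\quad\Longrightarrow\quad
v_b(h)\geq j\,t_b(H)\ \text{ for all }b .
\end{equation}

\begin{lem}\label{cousin}
We have $h^0(\cO/\cO(-D_i))\lesssim\len\cE(n,i)$.
\end{lem}
\begin{proof}
We first show that $\mathrm H^1(X,\cO(r\mathfrak c-D_i))=0$ for large $r$.
Put $P=K_X+D_i-r\mathfrak c$. By Nakayama's lemma and (\ref{dual}), it is
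enough to show that $\cO(P+F)/\cO(P)$ has no non-zero section. For large
$r$ we have $(P+F)\cdot C_0<0$, so by Lemma~\ref{neg}(b) we may replace
$F$ by $F-C_0$. Then Lemma~\ref{neg}(c) applies, with
$B=K_X+iH+2Z-r\mathfrak c$ and $I=\{1,\dots,n\}$.

The divisor $D_i$ does not meet $\infty$, and equals $iF$ near $0$. So
restriction defines a map $\cR_i\to\mathrm H^0(\cO/\cO(-D_i))$, and the
vanishing just proved shows that it is surjective. By (\ref{fun}), the $h$
with $v_n(h)\geq i$ map into $\mathrm H^0(\cO(2Z-D_i)/\cO(-D_i))$. We
bound this module by Lemma~\ref{neg}(d). With $b$ and $b'$ running over
the middle components,
$$
(-D_i\cdot C_b)_+\leq\cK\cdot C_b+\sum_{b'\neq b}C_{b'}\cdot C_b,\qquad
\sum_b z_b\sum_{b'\neq b}C_{b'}\cdot C_b\leq-\sum_{b'}z_{b'}C_{b'}^2 .
$$
The second inequality holds because $Z\cdot C_{b'}<0$. The resulting bound
is negligible by (\ref{small}).
\end{proof}

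\begin{lem}\label{maxp}
Let $1\leq c\leq n/2$ and $h\in\cR_c$. Then no $h_a$, for
$a\in\ZZ/p^c\ZZ$, has a pole along a vertical component of $\tX$.
\end{lem}
\begin{proof}
Call a rational function \emph{good} at a closed point $y$ of a normal
model if it is a sum $u_1+u_2$, where $u_1\in\cO_y[1/p]$ and $u_2$ has no
pole along the vertical components through $y$. This property is preserved
by integral linear combinations and by pullback along finite morphisms.

By the definition of $\cR_c$, the function $p^{-c}h$ is good at every
closed point of $X$ other than the reduction of $\infty$. Since $\tau$
permutes the components above $C_0$, the function $h_a$ is good at every
point of $Y$ that lies on a component not above $C_0$. On the other hand,
all conjugates of $h_a$ over $X$ have integral $q$-expansion at $\infty$.
So $h_a$ has no pole along the components above $C_0$, and it is good
everywhere.

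Suppose that the least valuation of $h_a$ along a vertical component is
negative. After extending the base and normalising, we may write this
valuation as $-v(\pi)$ for a constant $\pi$. At a closed point $y$, write
$\pi h_a=\pi u_1+\pi u_2$. Then $\pi u_1$ has no pole through $y$, so it
lies in $\cO_y$, and $\pi u_2$ vanishes on the components through $y$.
Thus $\pi h_a$ defines a regular function on the reduced special fibre.
That fibre is proper and connected, so the function is constant. But it is
zero above $C_0$ and non-zero on some other component.
\end{proof}

\begin{prop}\label{half}
For $0\leq i\leq n/2$ we have
$\len\Lambda_i/L\approx\gamma\,i(n-i)/(2n)$.
\end{prop}
\begin{proof}
By (\ref{reduce}) and Lemma~\ref{cousin}, we must show that
$\len\cE(n,i)\approx0$. We have $\cE(n,0)=0$. As the errors form a
geometric series, it suffices to prove that, for $1\leq i\leq n/2$,
\begin{equation}\label{rec}
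\len\cE(n,i)\leq\len\cE(n-1,i-1)+O(\mu p^{n-1}).
\end{equation}

Take $c=i$ and $h\in\cR_i$. By Lemma~\ref{maxp}, $VUh=\sum_{p|a}h_a$ has
no vertical poles, so neither has $Uh$. The function $pUh=\beta_*h$ has
poles only at $0$ and $\infty$, and it has the same polar part at $0$ as
$h$. Hence $U$ maps $\cR_i$ to $\cR^-_{i-1}$. Let $\cN$ be the kernel of
the resulting map $\cR_i\to\cE(n-1,i-1)$. We have to bound the image of
$\cN$ in $\cE(n,i)$.

For $h\in\cN$, the function $VUh$ has valuation at least $i-1$ along $C_n$
and $C_{n-1}$. By (\ref{split}) and Lemmas~\ref{trace} and~\ref{maxp},
$h-VUh$ has valuation at least $i-1-v(\kappa)$ along both. So
$$
v_n(h)\geq i-1-v(\kappa),\qquad v_{n-1}(h)\geq i-1-v(\kappa).
$$
Moreover, if $v_n(h)\geq j$ with $0\leq j<i$, then (\ref{fun}) gives
$v_b(h)\geq j-(n-b)$ for all $b$.

Suppose that $p$ is odd, so that $v(\kappa)=0$. Let $D$ have coordinates
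$t_n=t_{n-1}=i-1$ and $t_b=i-1-(n-b)$ for $b\leq n-2$. Each $h\in\cN$
defines a section of $\cO(-D)/\cO(-D-C_n)$. This section is regular at the
cusp $0$ because $h\in\cR_i$, and it is zero exactly when $v_n(h)\geq i$.
By (\ref{deg}),
$$
-D\cdot C_n=\mu(p-1)\sum_{b\leq n-2}\varphi(p^b)(n-b)=O(\mu p^{n-1}),
$$
and (\ref{rec}) follows from Lemma~\ref{neg}(b).

For $p=2$, filter the image of $\cN$ by $v_n$. There are at most three
non-zero graded pieces. The piece of index $j$ embeds in
$\mathrm H^0(\cO(-D)/\cO(-D-C_n))$ with $t_b(D)=j-(n-b)$, and so has
length $O(\mu2^n)$. This gives (\ref{rec}) again.
\end{proof}

\section{Computation of the lengths: second method}\label{sec4a}
\para
For even $n$, Corollary~\ref{tail} and Proposition~\ref{half} account for
all of $S/L$. For $n=2m+1$ they leave out $\Lambda_{m+1}/\Lambda_m$. We
reach this layer by introducing characters. Throughout this section
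$p\geq5$.

Let $\xi\colon\FF_p^*\to\ZZ_p^*$ be the Teichm\"uller character, and let
$\tX$ be as in \S\ref{cover} with $c=1$; this curve is also defined for
$n=1$. For $l\in\ZZ$, let $S_l$ be the module of cusp forms of weight two,
level $N$ and character $\xi^{2l}$ with $q$-expansion in $W[[q]]$. For a
non-zero $f\in S_l[1/p]$ we put $\divi f=\eps\divi(f^{p-1})$, and define
$t_b(f)$ as before.

For $b<n$ the cover $\tX\to X$ is unramified along $C_b$, since the
subgroup of order $p$ of $G$ is multiplicative there. Along $C_n$ that
subgroup is locally $\ZZ/p\ZZ$. The torsor of embeddings is then obtained
by adjoining $\zeta=\iota^{-1}(1)$, and $\langle d\rangle$ sends $\zeta$
to $\zeta^{1/d}$. It follows that:
\begin{equation}\label{cong}
m_bt_b(f)\in\ZZ\quad(b<n),\qquad t_n(f)\equiv2l\eps\bmod\ZZ .
\end{equation}

Call a vertical divisor $D$ \emph{$l$-admissible} if $D-2l\eps C_n$ is
integral. For such $D$, let $\Omega_l(D)$ be the sheaf on $X$ of
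differentials on $\tX$ with character $\xi^{2l}$ that are regular on the
generic fibre and satisfy $t_b\leq t_b(D)$. Dividing by a rational section
identifies it with $\cO(P)$, where $P$ is numerically $\cK+D-T$ for a
horizontal divisor $T$ with $0\leq T\leq2(\cK-K_X)$. So \S\ref{RR} and
Lemma~\ref{neg} apply to $\Omega_l(D)$ without change.

Let $L_l\subset S_l$ be defined by $t_n<1$ and $t_b\leq0$ for $b<n$. The
corresponding sheaf is the $\xi^{2l}$-part of the dualising sheaf of
$\tX$, so its $\mathrm H^1$ is torsion free. Write $\{\cdot\}$ for the
fractional part. For $l$-admissible $D\geq0$ with coordinates $O(n)$,
formula (\ref{chi}) now gives:
\begin{equation}\label{lower}
\len\mathrm H^0(\Omega_l(D))/L_l\gtrsim\Phi(D)-\Phi(\{2l\eps\}C_n).
\end{equation}
For $n\geq2$, $\beta$ lifts to a finite morphism $\tX\to\tX^-$ of degree
$p$. Hence $pL_l^-\subset UL_l\subset L_l^-$. Also $US_l=S_l^-$, since
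$UV=1$.

\para
Let $n\geq2$. For $f=\sum a_rq^r$ put
$f^{(l)}=\sum_{p\nmid r}\xi(r)^la_rq^r$. This twist maps $S^0$
isomorphically onto the kernel of $U$ in $S_l$. For integers $l$ and $d$
define
\begin{align*}
\Sigma(l,d)&=\{f\in S_l\mid t_{n-1}(f)\leq d\eps,\ t_n(f)<d\eps+1\},\\
\Sigma^0(l,d)&=\{f\in S^0\mid f^{(l)}\in\Sigma(l,d)\}.
\end{align*}
We attach to $(l,d)$ the parameters $x=d\eps$ and $s=\{(2l-d)\eps\}$. By
(\ref{cong}), the conditions defining $\Sigma(l,d)$ are $t_{n-1}\leq x$
and $t_n\leq x+s$. The symmetry below resembles the one between the two
low points of a $\theta$-cycle \cite{Jo}.

\begin{prop}\label{reflect}
Let $f$ be a non-zero element of some $S_l$ with $Uf=0$. Then
\begin{equation}\label{gauss}
t_{n-1}(f)+1-\eps=\max_{0\leq e\leq p-2}\bigl(t_n(f^{(e)})-e\eps\bigr).
\end{equation}
Moreover, $\Sigma^0(l,d)=\Sigma^0(d-l,d)$ for all $l$ and $d$.
\end{prop}
\begin{proof}
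At the generic points above $C_n$ and $C_{n-1}$, the element $\zeta-1$ is
a uniformiser of $Y$, so $Y$ is smooth over $W[\zeta]$ there. Measure
differentials against $\Omega^1_{Y/W[\zeta]}$. Above $C_n$ the valuation
of $f$ is $-t_n(f)$. Along $C_{n-1}$, the scheme $X$ is \'etale locally
smooth over $W[\zeta]$, whose different over $W$ has valuation $1-\eps$.
So above $C_{n-1}$ the valuation of $f$ is $-t_{n-1}(f)-1+\eps$.

Let $w$ be the valuation along the component of $Y$ through the cusp $0$.
For $j\in\FF_p^*$, the automorphism $\tau^j$ sends $0$ to $j/p$, which
lies above $C_{n-1}$. Hence $w(\tau^{j*}f)=-t_{n-1}(f)-1+\eps$. As $Uf=0$,
$$
\tau^{j*}f=\eps\sum_{e=0}^{p-2}\xi(j)^e\,\mathfrak g_e\,f^{(e)},\qquad
\mathfrak g_e=\sum_{a\in\FF_p^*}\xi(a)^{-e}\zeta^a .
$$
Stickelberger's theorem \cite[Prop.~6.13]{Wa} says that
$v(\mathfrak g_e)=e\eps$. The matrix $(\xi(j)^e)$ is invertible over
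$\ZZ_p$, so (\ref{gauss}) follows.

Now let $0\neq f\in S^0$, and apply (\ref{gauss}) to $f^{(l)}$. The term
$e=0$ shows that the first condition in $\Sigma(l,d)$ implies the second.
So $f\in\Sigma^0(l,d)$ if and only if, for all integers $e$,
$$
t_n(f^{(e)})-d\eps-\{(e-l)\eps\}\leq1-\eps .
$$
By (\ref{cong}), the left hand side is congruent to $(e-d+l)\eps$ modulo
$\ZZ$. The condition is therefore equivalent to
$$
t_n(f^{(e)})\leq d\eps+\{(e-l)\eps\}+\{(e-(d-l))\eps\},
$$
which is symmetric in $l$ and $d-l$.
\end{proof}

\begin{lem}\label{cost}
Let $(l,d)$ have parameters $(x,s)$ with $0\leq x\leq n+3$. Every
$f\in\Sigma(l,d)$ satisfies
\begin{equation}\label{inner}
t_b(f)\leq x\,\frac{b+\eps}{n-1+\eps}+2\eps\qquad(0\leq b\leq n-2).
\end{equation}
If $n\geq3$ and $s>0$, then
$$
\len\Sigma(l,d+1)/\Sigma(l,d)\leq
\gamma\eps\Bigl(s-\frac x{n-1}\Bigr)_++O(\gamma\eps^2).
$$
\end{lem}
\begin{proof}
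Put $y=x\nu/(n-1+\eps)$ and $B=yH+2Z+C_n-C_{n-1}$. Then $t_{n-1}(B)\geq x$
and $t_n(B)\geq x+1$. For $1\leq b\leq n-2$ we have
$(C_n-C_{n-1})\cdot C_b=0$ by (\ref{int}), so $(\cK+B)\cdot C_b=0$.
Lemma~\ref{neg}(a) gives $\divi f+B\geq0$. This proves (\ref{inner}), in
fact for all $x\geq0$.

If $s>0$, the parameters of $(l,d+1)$ are $(x',s')=(x+\eps,s-\eps)$. Let
$D$ be the largest $l$-admissible divisor with $t_0=0$, $t_{n-1}=x'$ and
$t_n=x'+s'$ that satisfies (\ref{inner}) for $x'$. Our quotient embeds in
$\mathrm H^0(\Omega_l(D)/\Omega_l(D-C_{n-1}))$. By (\ref{deg}),
$$
(\cK+D)\cdot C_{n-1}\leq2\mu+2\mu p^{n-2}
+\mu\varphi(p^{n-1})\Bigl(s'-\frac{x'}{n-1+\eps}+2\eps\Bigr).
$$
Since $\mu\varphi(p^{n-1})=\gamma\eps(1+O(\eps))$, the result follows from
(\ref{step}).
\end{proof}

\begin{prop}\label{odd}
Let $n=2m+1\geq3$ and $p>100$. Then $\len S/L\approx n\gamma/8$.
\end{prop}
\begin{proof}
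Put
$$
\Psi(x,s)=\frac12\Bigl(x-\frac{x^2}{n-1}+s-s^2\Bigr).
$$
The derivatives of $\Psi$ in the directions $(1,-1)$ and $(1,1)$ are
$s-x/(n-1)$ and $1-s-x/(n-1)$.

\emph{The upper bound.} There are two ways to enlarge $\Sigma^0(l,d)$ when
$s>0$. The first is to pass to $(l,d+1)$. This changes $(x,s)$ by
$(\eps,-\eps)$, and Lemma~\ref{cost} bounds the length of the quotient.
The second is to pass to $(l+1,d+1)$, which changes $(x,s)$ by
$(\eps,\eps)$. By Proposition~\ref{reflect},
$$
\Sigma^0(l,d)=\Sigma^0(d-l,d)\subset\Sigma^0(d-l,d+1)=\Sigma^0(l+1,d+1).
$$
The pair $(d-l,d)$ has parameters $(x,1-s)$. So Lemma~\ref{cost} bounds
this quotient too, with $1-s$ in place of $s$.

Start at $l=0$ and $d=\lfloor(m-m/n)/\eps\rfloor$. Then $x+s=m$, so the
first lattice lies in $\Lambda_m$, and $s=m/n+O(\eps)$. Take a step of the
second kind when $s<1/2$, and of the first kind otherwise. Stop at
$x=m+3$, which takes $O(p)$ steps. The last lattice is $S^0$. Indeed, for
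$f\in S^0$, formula (\ref{gauss}) and Proposition~\ref{sqrt} give
$t_{n-1}(f^{(l)})\leq t_{n-1}(f)+1\leq m+3$.

While $x\leq m$ we have $x/(n-1)\leq1/2\leq\max(s,1-s)$. So each step has
length at most $\gamma$ times the increment of $\Psi$, plus
$O(\gamma\eps^2)$. From $x=m$ onwards we have $s=1/2+O(\eps)$ and
$x/(n-1)\geq1/2$, so each step has length $O(\gamma\eps^2)$. Hence
$$
\len S^0/(S^0\cap\Lambda_m)\lesssim
\gamma\bigl(\Psi(m,\tfrac12)-\Psi(m-\tfrac mn,\tfrac mn)\bigr)
=\frac\gamma{8n}.
$$
By Corollary~\ref{tail}, $\len S^-/\Lambda^-_{m-1}\lesssim g^-\approx0$.
With (\ref{V}) and Proposition~\ref{half} we get
$$
\len S/L\lesssim\frac{m(m+1)}{2n}\,\gamma+\frac\gamma{8n}=\frac{n\gamma}8 .
$$

\emph{The lower bound.} Put $\lambda=\lfloor(p-1)/4\rfloor$ and
$x=\lambda\eps=1/4+O(\eps)$. For $l\in\{0,\lambda\}$, and at any level
with $n\geq2$, we have
$$
\len S_l/\Sigma(l,\lambda)=\len S^0/\Sigma^0(l,\lambda)
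+\len S_l^-/U\Sigma(l,\lambda).
$$
By Proposition~\ref{reflect}, the first term on the right is the same for
both values of $l$. By (\ref{inner}),
$L_l\subset\Sigma(l,\lambda)\subset p^{-1}L_l$, so $U\Sigma(l,\lambda)$
lies between $pL_l^-$ and $p^{-1}L_l^-$. If $n\geq3$, the second term is
therefore $\len S_l^-/\Sigma^-(l,\lambda)+O(\mu p^{n-1})$. If $n=2$ it is
$O(\mu p)$, because $p$ kills $S_l^-/L_l^-$ by (\ref{apriori}). By
induction, $\len S_0/\Sigma(0,\lambda)\approx
\len S_\lambda/\Sigma(\lambda,\lambda)$. In other words:
\begin{equation}\label{three}
\len S/L\approx\len S_\lambda/L_\lambda
-\len\Sigma(\lambda,\lambda)/L_\lambda+\len\Sigma(0,\lambda)/L .
\end{equation}
We estimate the three terms in turn.

Apply (\ref{lower}) to the largest $\lambda$-admissible divisor below
$(m+2x)H$. We have $m+2x=n/2+O(\eps)$ and $\Phi(2xC_n)\approx\gamma/8$. So
(\ref{Phi}) gives
$$
\len S_\lambda/L_\lambda\gtrsim n\gamma/8-\gamma/8 .
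$$

By (\ref{inner}), $\Sigma(\lambda,0)$ lies in
$\mathrm H^0(\Omega_\lambda(2xC_n+2Z))$. So
$\len\Sigma(\lambda,0)/L_\lambda\approx0$ by Lemma~\ref{neg}(d) and
(\ref{small}). For $0\leq d<\lambda$ the pair $(\lambda,d)$ has parameters
$(d\eps,2x-d\eps)$, and $2x-d\eps>d\eps$. Summing the bounds of
Lemma~\ref{cost} gives
$$
\len\Sigma(\lambda,\lambda)/L_\lambda\lesssim
\gamma\bigl(\Psi(x,x)-\Psi(0,2x)\bigr)\approx\gamma\Psi(x,x)-\gamma/8 .
$$

Finally, put $y=x\nu/(n-1+\eps)$ and $D=\lfloor yH+(1-y)C_n\rfloor$. Then
$\mathrm H^0(\Omega(D))\subset\Sigma(0,\lambda)$. By (\ref{lower}),
(\ref{table}), (\ref{small}) and (\ref{Phi}),
$$
\len\Sigma(0,\lambda)/L\gtrsim
\gamma\Bigl(\frac{y(n-y)}{2n}+\frac{y(1-y)}2-\frac{y(1-y)}n\Bigr)
\approx\gamma\Psi(x,x).
$$
Substituting in (\ref{three}) gives $\len S/L\gtrsim n\gamma/8$.
\end{proof}

\section{The structure of the quotient}\label{sec5}
\para
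We return to $Q=S_2(\ZZ)/\Cot_0(J)$, and $p$ is again an arbitrary prime.

\begin{thm}\label{main}
Let $p$ be a prime, let $N=p^nM$ with $p\nmid M$ and $n\geq2$, and let $g$
be the genus of $X_0(N)$. For every integer $i\geq0$,
$$
\log_p\#Q_p[p^i]=\frac{j(n-j)}{2n}\,g+O(g/p),\qquad j=\min(i,n/2),
$$
with an absolute implied constant. In particular,
$\log_p\#Q_p=ng/8+O(g/p)$.
\end{thm}
\begin{proof}
We may suppose that $g>0$. Then $\gamma=O(g)$, and $ng\approx n\gamma$ by
\S\ref{RR}. By \S\ref{lattices}, the surjection $W\otimes Q_p\to S/L$ is
an isomorphism if $p\geq5$, and its kernel has length at most $4g$ if
$p\leq3$. With (\ref{torsion}) this gives
$\log_p\#Q_p[p^i]\approx\len\Lambda_i/L$.

For $i\leq n/2$ we apply Proposition~\ref{half}. For $i\geq n/2$,
Corollary~\ref{tail} gives
$\len\Lambda_i/L\approx\len S/L\approx\len\Lambda_{\lceil n/2\rceil}/L$.
If $n$ is even, Proposition~\ref{half} applies again. If $n=2m+1$ and
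$p>100$, we use Proposition~\ref{odd}. If $n=2m+1$ and $p<100$, then
$\len\Lambda_{m+1}/\Lambda_m\leq g\approx0$, and Proposition~\ref{half}
for $i=m$ suffices.
\end{proof}

The multiplicities stated in the introduction follow by taking second
differences in $i$. For $n=1$ we have $\log_p\#Q_p=O(g/p)$ by
\cite[Props.~2.7, 2.9]{E3}. As $\sum_{p|N}(\log p)/p=O(\log\log N)$, we
also get the global statement.

\begin{cor}
For $N\geq3$, let $N^\sharp$ be the product of the prime powers $p^n$ with
$n\geq2$ that exactly divide $N$. Then
$$
\log\,[S_2(\ZZ):\Cot_0(J)]=\frac g8\log N^\sharp+O(g\log\log N).
$$
\end{cor}

\para
We finish with the exact results. Let $p\geq5$. The Galois group of
$X'\to X$ then has order prime to $p$, so the sheaves
$\Omega(D)/\Omega(D-C_b)$ can be computed on $X'$ by taking invariants. We
write $C_b'$ for the inverse image of $C_b$.

\begin{thm}\label{top}
Let $p\geq5$, and let $N=p^nM$ with $p\nmid M$ and $n\geq2$.
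\begin{enumerate}
\item[(a)] The image in $Q_p$ of the kernel of $U$ on $S_2(\ZZ)$ is killed
by $p^{\lceil n/2\rceil+1}$.
\item[(b)] For $i\geq\lceil n/2\rceil+1$, the map $pV$ induces an
isomorphism $p^{i-1}Q(N/p)_p\to p^iQ(N)_p$.
\item[(c)] We have $p^nQ_p=0$, and $p^{n-1}V^n$ induces an isomorphism
from $\FF_p\otimes S_2(\Gamma_0(M),\ZZ)$ to $p^{n-1}Q_p$. So the exponent
of $Q_p$ is $p^n$ if and only if $X_0(M)$ has positive genus.
\end{enumerate}
The isomorphisms commute with the $T_r$ for $r$ prime to $p$.
\end{thm}
\begin{proof}
For $i\geq n/2$, multiplication by $p^i$ identifies $S/\Lambda_i$ with
$W\otimes p^iQ_p$, by \S\ref{Lambda}. So (a) is Proposition~\ref{sqrt}.
The map $V\colon S^-/\Lambda^-_{i-1}\to S/\Lambda_i$ is injective by
(\ref{V}), and it is surjective when $S^0\subset\Lambda_i$. This
proves (b).

By Proposition~\ref{exponent}, $p^nQ_p=0$ and $S=\Lambda_n$. By (\ref{V}),
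$V^n$ embeds $\overline\FF_p\otimes S_2(\Gamma_0(M),\ZZ)$ in
$S/\Lambda_{n-1}$. It remains to bound the dimension of the target, and by
(b) we may suppose that $n$ is $2$ or $3$.

We claim that each $f\in S$ has $t_b(f)\leq b+\eps$ for $0<b<n$. These
$t_b(f)$ lie in $\eps\ZZ$, and the case $b=n-1$ follows from
(\ref{middle}). For $n=3$ and $b=1$, the divisor
$B=(0,1+2\eps,2+\eps,3)$ has $(\cK+B)\cdot C_1=0$. So Lemma~\ref{neg}(a)
gives $t_1(f)<1+2\eps$, and the claim holds.

Let $D$ have coordinates $t_0=0$, $t_n=n$, and $t_b=b+\eps$ otherwise.
Then $S/\Lambda_{n-1}$ embeds in $\mathrm H^0(\Omega(D)/\Omega(D-C_n))$.
The divisor $E=D-C_n-(n-1)F$ does not contain $C_n$, and $E\cdot C_n=0$ by
(\ref{deg}). Its restriction to $C_n'$ is a multiple of the supersingular
divisor, so it is zero. By adjunction,
$\Omega(D)/\Omega(D-C_n)\cong\Omega^1_{C_n}$. The space of sections of
this sheaf has dimension the genus of $X_0(M)$, as required.
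\end{proof}

\begin{prop}\label{ntwo}
Let $p\geq5$ and $N=p^2M$ with $p\nmid M$. Put
$s_k=\dim S_k(\Gamma_0(M),\QQ)$. Then
$$
Q_p\cong(\ZZ/p^2\ZZ)^{s_2}\oplus(\ZZ/p\ZZ)^{s_2+s_4+\dots+s_{p+1}} .
$$
\end{prop}
\begin{proof}
By Theorem~\ref{top}(c), it suffices to show that
$\len\Lambda_1/L=s_2+(s_2+s_4+\dots+s_{p+1})$. Put $A_j=C_2+jC_1$ and
$d=(p+1)/2$. By (\ref{middle}) and (\ref{lift}),
$\Lambda_1/L=\mathrm H^0(\Omega(A_d)/\Omega)$.

We first identify the conormal bundle of $C_1'$. The curves $E$ and $E/G$
give two maps from $X'$ to the smooth modular curve of level prime to $p$.
On $C_1'$ we have $G=E[p]$. So, after composing the second map with an
automorphism, the two agree on $C_1'$ and identify it with the special
fibre of the target. Their difference is a derivation, that is, a map from
$\Omega^1_{C_1'}$ to the conormal bundle. At a cusp the two pullbacks of
the parameter differ by a factor $\zeta_p$, and $\zeta_p-1$ is a local
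equation for $C_1'$. So the map extends to $\Omega^1_{C_1'}(\cusps)$, and
is non-zero on each component. As $C_1^2=-2\mu$, it is an isomorphism.
Thus the conormal bundle is $\underline\omega^{\otimes2}$, compatibly with
the Galois action.

The components $C_1'$ and $C_2'$ meet in the divisor of the Hasse
invariant. By adjunction, $\Omega(A_j)/\Omega(A_{j-1})$ is therefore the
sheaf of invariants of $\underline\omega^{\otimes(p+3-2j)}(-\cusps)$, for
$1\leq j\leq d$. It has $h^0=s_{p+3-2j}$, and $h^1=0$ if $j<d$. Also
$\Omega(A_0)/\Omega=\Omega^1_{C_2}$ has $h^0=s_2$ and $h^1=1$. By
(\ref{dual}), $\mathrm H^0(\cO_{A_j})$ consists of the constants for
$j<d$. These extend to $A_{j+1}$, so
$\mathrm H^1(\Omega(A_j)/\Omega)\to\mathrm H^1(\Omega(A_{j+1})/\Omega)$ is
injective. Hence all connecting maps vanish, and the $h^0$ add up.
\end{proof}

\begin{rem}
Fix $p\geq5$, take $n=2$, and let $M$ tend to infinity. Then
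$s_k\sim(k-1)\mu$ and $g\sim p(p+1)\mu$. By Proposition~\ref{ntwo},
$\log_p\#Q_p-g/4$ is asymptotic to $(p+9)\mu/4$, which eventually exceeds
$g/(4p)$. So the error term in Theorem~\ref{main} has the best possible
order.
\end{rem}

\begin{thebibliography}{99}
\bibitem{CNS} K.~\v Cesnavi\v cius, M.~Neururer and A.~Saha. {\sl The
Manin constant and the modular degree.} J. Eur. Math. Soc. 26 (2024);
arXiv:1911.09446.
\bibitem{Co} B.~Conrad. Appendix~B to: M.~Bertolini, H.~Darmon and
K.~Prasanna, {\sl $p$-adic $L$-functions and the coniveau filtration on
Chow groups.} J. reine angew. Math. 731 (2017).
\bibitem{DR} P.~Deligne and M.~Rapoport. {\sl Les sch\'emas de modules de
courbes elliptiques.} Lecture Notes in Math. 349, Springer, 1973.
\bibitem{E1} B.~Edixhoven. {\sl Stable models of modular curves and
applications.} Thesis, Utrecht, 1989.
\bibitem{E2} B.~Edixhoven. {\sl Minimal resolution and stable reduction of
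$X_0(N)$.} Ann. Inst. Fourier 40 (1990).
\bibitem{E3} B.~Edixhoven. {\sl Comparison of integral structures on
spaces of modular forms of weight two, and computation of spaces of forms
mod 2 of weight one.} With appendices by J.-F.~Mestre and G.~Wiese.
J. Inst. Math. Jussieu 5 (2006); arXiv:math/0312019.
\bibitem{Jo} N.~Jochnowitz. {\sl A study of the local components of the
Hecke algebra mod $l$.} Trans. Amer. Math. Soc. 270 (1982).
\bibitem{KM} N.~Katz and B.~Mazur. {\sl Arithmetic moduli of elliptic
curves.} Ann. of Math. Studies 108, Princeton, 1985.
\bibitem{Kl} A.~Kling. {\sl Comparison of integral structures on the space
of modular forms of full level $N$.} arXiv:2310.18869.
\bibitem{La} H.~Laufer. {\sl On rational singularities.} Amer. J. Math. 94
(1972).
\bibitem{Ra} M.~Raynaud. {\sl Sp\'ecialisation du foncteur de Picard.}
Publ. Math. IH\'ES 38 (1970).
\bibitem{Sa} F.~Sakai. {\sl Weil divisors on normal surfaces.} Duke Math.
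J. 51 (1984).
\bibitem{Wa} L.~Washington. {\sl Introduction to cyclotomic fields.}
Second edition, Springer, 1997.
\bibitem{Z} D.~Zywina. {\sl Computing actions on cusp forms.}
arXiv:2001.07270.
\end{thebibliography}
\end{document}
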